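\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ap}{(A$^{+}$)}

\title{An abelian good reduction criterion for proper polycurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that good reduction of a proper polycurve is detected by the first homology of one explicit finite \'etale cover. This replaces the prime-to-$p$ fundamental group in Nagamachi's criterion by a finitely generated $\Z_l$-module. For good reduction of the tower of curves, we obtain such a criterion in every residue characteristic, with an additional $p$-adic condition on fibers of genus one. We also construct, in every odd residue characteristic, a hyperbolic polycurve which has a smooth projective model although its tower of curves has bad reduction.
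\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $O_K$ is a discrete valuation ring, $K$ is its field of fractions, and $k$ is its residue field, of characteristic $p\geq 0$. We fix a separable closure $\Omega$ of $K$ and an inertia subgroup $I_K\subset \mathrm{Gal}(\Omega/K)$, with fixed field $K^{\rm ur}$. A property is said to hold {\it potentially} if it holds over some finite extension of $K^{\rm ur}$ in $\Omega$. This also makes sense for varieties given over $\Omega$.

Whether an abelian variety has good reduction can be read off from the action of $I_K$ on its first $l$-adic homology \cite{ST}. For a hyperbolic curve this module is too small, and Oda \cite{Oda} and Tamagawa \cite{Tama} replaced it by the pro-$l$ fundamental group. Nagamachi extended their criterion to {\it proper polycurves}, that is, to towers
\begin{equation}\label{tower}
X=X_n\xrightarrow{f_n}X_{n-1}\to\cdots\to X_1\xrightarrow{f_1}X_0=\Spec K
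\end{equation}
in which each {\it step} $f_i$ is a proper smooth family of geometrically connected curves of genus $g_i\geq1$. In this paper the steps of genus $1$ are equipped with sections; the other steps need not have any. We call $X$ {\it hyperbolic} if all $g_i\geq2$, and we put $g=\max g_i$.

Write $\Pi=\pi_1(X_{K^{\rm ur}})$ and $\Delta=\pi_1(X_\Omega)$, and let $\Delta^{p'}$ be the maximal prime-to-$p$ quotient of $\Delta$. A point $x\in X(K^{\rm ur})$ gives a section $x_*:I_K\to\Pi$, and hence an action of $I_K$ on $\Delta$. Consider the following conditions.
\begin{description}
\item{(A)} $X$ has good reduction, i.e., it is the generic fiber of a proper smooth $O_K$-scheme.
\item{\Ap} The tower (\ref{tower}) extends to a proper polycurve over $O_K$.
\item{(B)} For some $x\in X(K^{\rm ur})$, the action of $I_K$ on $\Delta^{p'}$ is trivial.
\end{description}
Suppose that $p=0$ or $p>2g+1$. The main theorem of \cite{Nag1} says that, if all steps have sections, (A) is equivalent to the triviality of the inertia action on $\Delta^{p'}$ at all closed points. For hyperbolic $X$, Nagamachi later removed the sections and showed that one rational point suffices. He also showed that the outer action suffices if $p=0$, if $n=2$, or if $p$ exceeds an iterated exponential in $g$ \cite[Theorems 1.1 and 1.3]{Nag2}. The pro-$l$ quotient of $\Delta$ does not suffice \cite[\S8]{Nag2}.

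These results use large non-abelian quotients of $\Delta$, which contain the pro-$l$ fundamental groups of the fibers. We prove that a single virtually abelian quotient is enough. Call a connected finite \'etale cover $Y\to X_\Omega$ {\it invariant} if $\pi_1(Y)$ is normal in $\Pi$. Then $\Pi$ acts on $H_1(Y,\Z_l)$, the maximal abelian pro-$l$ quotient of $\pi_1(Y)$. Given $Y$ and a prime $l\neq p$, consider two more conditions.
\begin{description}
\item{(C)} For some $x\in X(K^{\rm ur})$, the action of $I_K$ on $H_1(Y,\Z_l)$ is trivial.
\item{(D)} $H^1(Y,\Q_l)$ is potentially unramified and $H^*(X_\Omega,\Q_l)$ is unramified.
\end{description}
For each prime $l>2g+1$ other than $p$, we define in Section \ref{covers} an invariant cover $Y_l$ whose Galois group is a subgroup of $\prod_i\F_l^{2g_i}\rtimes \mathrm{Sp}_{2g_i}(\F_l)$.

\begin{thm}\label{main1}
Let $X$ be a proper polycurve over $K$. Assume that $p=0$, or that $p>2g_i+1$ for all $i\geq2$. Let $l>2g+1$ be a prime, which is a primitive root modulo $p$ if $p>0$, and put $Y=Y_l$.
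\begin{enumerate}
\item (A), \Ap, (B) and (C) are equivalent. If $X$ is hyperbolic, they are also equivalent to (D).
\item The following are equivalent: (A) holds potentially; \Ap{} holds potentially; $H^1(Y,\Q_l)$ is potentially unramified; the fiber of every isotrivial step (including $f_1$) has potentially good reduction.
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{Nag1}. No finite module can take the place of $H_1(Y,\Z_l)$, because the action on it would always be potentially trivial.

After enlarging $Y$, we can drop the assumption on $p$. The steps of genus one then need a $p$-adic condition. If $E$ is a fiber of $f_i$ over an $\Omega$-point, let $E'\to E$ be the connected cover defined by the preimage in $\pi_1(E)$ of the image of $\pi_1(Y)$ in $\pi_1(X_{i,\Omega})$.
\begin{description}
\item{(E)} For every such fiber $E$ of genus $1$, every homomorphism $\pi_1(E)\to\Z/p^m\Z$ which kills $\pi_1(E')$ lifts to a homomorphism $\pi_1(E)\to\Z_p$ which is invariant under an open subgroup of $I_K$.
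\end{description}
This condition is empty if $X$ is hyperbolic or $p=0$.

\begin{thm}\label{main2}
Let $X$ be a proper polycurve over $K$, with $p$ arbitrary. There are a prime $l\neq p$ and an explicit invariant cover $Y=Y^+$, of degree bounded in terms of $g_1,\dots,g_n$, such that \Ap{} holds if and only if (C) and (E) hold. If $X$ is hyperbolic, \Ap, (C) and (D) are equivalent.
\end{thm}

One would like to have (A) in place of \Ap{} here, or to have Theorem \ref{main1} for all $p$. Both statements are false.

\begin{thm}\label{sharp}
There are proper polycurves of dimension $2$, all of whose steps have sections, over finite extensions of $\Q_p^{\rm ur}$, of the following kinds.
\begin{enumerate}
\item For every $g\geq 1$ and every prime $p\leq 2g+1$: one of maximal genus $g$ for which inertia acts trivially on $\Delta^{p'}$ at every closed point, but (A) fails.
\item For every odd prime $p$: a hyperbolic one which has a smooth projective model, but for which \Ap{} fails, even potentially and for every choice of the tower.
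\item For every prime $p$: one for which (C) holds for $Y^+$, but \Ap{} fails.
\end{enumerate}
\end{thm}

Nagamachi and Takamatsu \cite{NT} proved that (A) implies \Ap{} for hyperbolic $X$ when $p$ is very large. The second example shows that some assumption on $p$ is needed there. We do not obtain a characterization of (A) itself when $p\leq 2g_i+1$ for some $i\geq 2$.

Our method also lowers the iterated exponential bound of \cite{Nag2} to the absolute value of the Euler characteristic, plus one.

\begin{cor}\label{outer}
Let $X$ be hyperbolic with $n\geq 2$, and put
$$r=\max_{2\leq i\leq n}\ 2g_i\prod_{1<j<i}(2g_j-2)\ \leq\ \prod_{j=1}^n(2g_j-2).$$
If $p>r+1$, then $X$ has good reduction if and only if $I_K\to\mathrm{Out}(\Delta^{p'})$ is trivial.
\end{cor}

We do not know whether $p>2g+1$ suffices in this corollary when $n\geq3$.

Let us describe the strategy. The group $H^1(Y,\Q_l)$ does not see the moving part of the Jacobians of the fibers, so we cannot apply a criterion for curves to each step. Instead we show in Theorem \ref{rigid} that there is nothing to check for a moving family. Over a projective base with good reduction, a non-isotrivial family of curves has good reduction as soon as the $q$-torsion of its Jacobian extends to the model, for one odd prime $q\neq p$. Otherwise the special fiber of the base would map into a boundary stratum of the moduli of stable curves and would have degree zero on its normal bundles, and this forces the moduli to be constant. For the isotrivial steps, $H^1(Y,\Q_l)$ detects potentially good reduction. What remains is a finite twist. We detect it in $H_1(Y,\Z_l)$, where it may appear only in the torsion, or by an Euler characteristic.

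The results closest to Theorem \ref{rigid} that we know are those of Cadoret and Tamagawa (see \cite{Gat}) and of Duan \cite{Duan}. They start from fibers which are known to have good reduction, whereas Theorem \ref{rigid} assumes this of no fiber. Our use of the Hodge index theorem follows the proof of the negativity of sections in \cite{Szp}. A complex analogue is the compactness argument for non-isotrivial families explained in \cite{McM}. The choice of $l$ in Theorem \ref{main1} is taken from \cite{Nag1}.

The paper is organized as follows. Section 2 collects standard facts on models. Section 3 treats covers of a single curve or family of curves. In Section 4 we prove the extension theorem. In Section 5 we construct $Y_l$ and $Y^+$, and in Section 6 we prove Theorems \ref{main1} and \ref{main2}. Section 7 contains the examples of Theorem \ref{sharp}, and Section 8 the proof of Corollary \ref{outer}.

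\section{Review of models and specialization}

In this section we fix terminology and recall some well-known facts. Base points are omitted from the notation.

\begin{dfn}
\begin{enumerate}
\item A {\it curve} over a scheme $S$ is a proper smooth morphism $C\to S$ whose geometric fibers are connected curves of some genus $h\geq1$, together with a section if $h=1$. Isomorphisms are required to respect this section. We write $J_C$ for the relative Jacobian. A {\it proper polycurve} is a tower of curves.
\item A curve over a geometrically connected smooth variety is {\it isotrivial} if the map to the coarse moduli scheme is constant.
\end{enumerate}
\end{dfn}

A curve is projective over its base, since the relative canonical sheaf, or the sheaf defined by the section, is relatively ample.

\begin{lem}\label{descent}
Let $\fS$ be smooth over $O_K$, with generic fiber $S$.
\begin{enumerate}
\item An isomorphism over $S$ between two curves over $\fS$ extends uniquely to $\fS$.
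\item If a curve over $S$ extends to a curve after a surjective \'etale base change $\fS'\to\fS$, then it extends to a curve over $\fS$.
\end{enumerate}
\end{lem}

\begin{proof}
The scheme of isomorphisms between two curves is finite and unramified over the base (\cite[Theorem 1.11]{DM} for $h\geq 2$; this is classical for $h=1$). As $\fS$ is normal, 1 follows. In 2, the descent datum extends by 1, and it is effective because it preserves a relatively ample sheaf.
\end{proof}

A polycurve over the strict henselization of $O_K$ is defined over a faithfully flat \'etale $O_K$-algebra. Applying the lemma step by step, we see that \Ap{} over $K^{\rm ur}$ implies \Ap{} over $K$. Moreover \Ap{} implies (A), and (A) over $K$ implies (A) over $K^{\rm ur}$. The other conditions depend only on $X_{K^{\rm ur}}$. Therefore {\it we assume from now on that $O_K$ is strictly henselian}. Finite extensions of $K$ are taken in $\Omega$.

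Let $\fS$ be proper and smooth over $O_K$, with geometrically connected generic fiber $S$. Then $S(K)=\fS(O_K)$ is nonempty. By \cite[X]{SGA1}, the map
$$\spe:\pi_1(S_\Omega)\to\pi_1(\fS)$$
is surjective and induces an isomorphism of maximal prime-to-$p$ quotients. It does not change under finite extensions of $K$.

\begin{lem}\label{split}
Let $\rho$ be a continuous homomorphism from $\pi_1(S)$ to a profinite group, and suppose that $\rho$ kills $\Ker(\spe)$. Then $\rho$ is the product of two homomorphisms $\rho_0$ and $\chi$ with commuting images, defined on $\pi_1(\fS)$ and $I_K$ respectively. We have $\chi=\rho\circ s_*$ for every $s\in S(K)$, and $\rho$ factors through $\pi_1(\fS)$ if and only if $\chi=1$.
\end{lem}

\begin{proof}
The map $\pi_1(S)\to\pi_1(\fS)\times I_K$ is surjective with kernel $\Ker(\spe)$. Since $s$ extends to the simply connected scheme $\Spec O_K$, the image of $s_*(\tau)$ is $(1,\tau)$.
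\end{proof}

In particular, (A) implies (B): the subgroup $x_*(I_K)$ has trivial image in the fundamental group of a smooth model, whose prime-to-$p$ quotient is $\Delta^{p'}$.

For an odd prime $q$, curves of genus $h$ with a basis of $J_C[q]$ have a fine moduli scheme $M_h[q]$ over $\Z[1/q]$. It is finite over the coarse moduli scheme, and it is affine if $h=1$. This gives the following.

\begin{lem}\label{level}
Let $S$ be a geometrically connected proper smooth variety over a field of characteristic different from $q$, and let $C\to S$ be a curve with $J_C[q]$ constant. If $C$ is isotrivial, then $C\cong F\times S$ for a curve $F$ over the field. If the genus is $1$, then $C$ is always isotrivial.
\end{lem}

We use two further facts. First, a surjective morphism of connected smooth projective varieties over $\Omega$ induces an injection on $\Q_l$-cohomology \cite[1.2.4]{Kle}. Second, let $Z$ be a connected finite \'etale cover of a proper polycurve $X$ over $\Omega$ or $O_K$, and let $Z\to Z_i\to X_i$ be the Stein factorization. By \cite[X, \S1]{SGA1}, $Z_i\to X_i$ is the finite \'etale cover defined by the image of $\pi_1(Z)$. Hence $Z_i\to Z_{i-1}$ is proper and smooth, and its geometric fibers are connected \'etale covers of those of $f_i$.

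\section{Good reduction criteria for covers of curves}

For a curve $F$ over $\Omega$ and a prime $l\neq p$, let $F^{(l)}\to F$ be the maximal abelian \'etale cover of exponent $l$. The next lemma is known; the idea is that of \cite[\S5]{Tama}.

\begin{lem}\label{homology}
If $H^1(F^{(l)},\Q_l)$ is potentially unramified, then $F$ has potentially good reduction.
\end{lem}

\begin{proof}
By \cite{ST}, the Jacobians of $F^{(l)}$ and $F$ have potentially good reduction. So we may assume that $F$ has genus $h\geq2$, and the dual graphs of both stable reductions are trees. Let $F_0$ be the geometric stable reduction of $F$. The injection $H^1(F_0,\F_l)\to H^1(F,\F_l)$ is bijective, as both sides have dimension $2h$. Thus $F^{(l)}$ extends to an \'etale cover of the stable model, and its stable reduction is the maximal abelian \'etale cover of $F_0$ of exponent $l$.

Suppose that $F_0$ has a node. It divides $F_0$ into connected curves of arithmetic genera $a,b\geq1$, with $a+b=h$. Their preimages have $l^{2b}$ and $l^{2a}$ connected components, which are joined by $l^{2h}$ nodes. Since $l^{2h}\geq l^{2a}+l^{2b}$, the dual graph of the cover contains a cycle. This is a contradiction.
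\end{proof}

The following two lemmas are needed only in small characteristic.

\begin{lem}\label{free}
Let $\fS$ be connected and smooth over $O_K$, and let $\fC\to\fS$ be a curve of genus $\geq2$. A free action of a finite group $H$ on $\fC_K$ over $\fS_K$ extends to a free action on $\fC$.
\end{lem}

\begin{proof}
The action extends by Lemma \ref{descent}. Let $1\neq\gamma\in H$. The automorphism scheme is unramified and separated, so $\gamma$ is nontrivial on every fiber. The fixed scheme of $\gamma$, being a pullback of the diagonal, is therefore a relative effective Cartier divisor. It is flat over $O_K$ with empty generic fiber, so it is empty.
\end{proof}

\begin{lem}\label{isogeny}
Let $p>0$, and let $E'\to E$ be an \'etale isogeny of elliptic curves over $K$ with smooth models $\fE'$ and $\fE$. Then $\fE'\to\fE$ is \'etale if and only if $E'_\Omega\to E_\Omega$ has the lifting property in (E).
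\end{lem}

\begin{proof}
The isogeny extends to an \'etale one if and only if $\Ker(\spe)\subset\pi_1(E'_\Omega)$. Indeed, under this inclusion Lemma \ref{split} applies to the action of $\pi_1(E)$ on the fiber of $E'$ over the origin. Here $\chi$ fixes a point and commutes with a transitive action, so $\chi=1$.

The group $\Ker(\spe)$ is pro-$p$, and the pro-$p$ part of $\pi_1(\fE)$ is $0$ or $\Z_p$. So the inclusion holds if and only if each homomorphism to $\Z/p^m\Z$ killing $\pi_1(E'_\Omega)$ lifts to a homomorphism $u:\pi_1(E_\Omega)\to\Z_p$ which factors through $\spe$. Such a $u$ is invariant under $I_K$.

Conversely, suppose that $u$ is invariant under $I_{K'}$ for a finite extension $K'$. Then $u$ defines a homomorphism of $p$-divisible groups $E[p^\infty]\to\Q_p/\Z_p$ over $K'$. The generic fiber functor for $p$-divisible groups over a discrete valuation ring is fully faithful (\cite[Theorem 4]{Tate}, \cite[Corollary 1.2]{dJ}). Hence this homomorphism extends to $O_{K'}$ and factors through the \'etale quotient of $\fE[p^\infty]$. This means that $u$ factors through $\spe$.
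\end{proof}

\section{Extension of families of curves}

In this section we prove the geometric result on which the criteria rest.

\begin{thm}\label{rigid}
Let $\fS$ be smooth and projective over $O_K$, with geometrically connected generic fiber $S$. Let $C\to S$ be a curve. Suppose that $J_C[q]$ extends to a finite \'etale $\fS$-scheme for some odd prime $q\neq p$. Then one of the following holds.
\begin{enumerate}
\item $C$ extends to a curve over $\fS$.
\item $C$ is isotrivial, and its fiber does not have potentially good reduction.
\end{enumerate}
\end{thm}

We use the following results on stable curves, which hold in every characteristic.
\begin{description}
\item{(S1)} For $h\geq 2$, the normalization in $M_h[q]$ of the moduli stack of stable curves is a proper algebraic space over $\Z[1/q]$ \cite[\S3]{Del}.
\item{(S2)} A smooth curve of genus $\geq2$ on the complement of a normal crossing divisor in a regular scheme extends to a stable curve on the whole scheme, provided that it does so at the generic points of the divisor \cite[Theorem 5.1]{dJO}.
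\item{(S3)} For a stable pointed curve $(D;\sigma_1,\dots,\sigma_m)$ over a smooth connected projective curve $B$, the self-intersection of $\omega_{D/B}(\sum\sigma_j)$ is nonnegative, and it is zero only if the map from $B$ to the coarse moduli scheme is constant. This is the ampleness of the class $\kappa_1$ (\cite{Mum} for $m=0$, \cite{Cor} in general).
\end{description}

\begin{proof}
By Lemma \ref{descent}, we may replace $\fS$ by a connected finite \'etale cover and assume that $J_C[q]$ is constant. Let $h$ be the genus. If $h=1$, then $C=E\times S$ by Lemma \ref{level}, and $E[q]$ is unramified. If $E$ has potentially good reduction, then it has good reduction \cite[\S2]{ST}, and $C$ extends.

Let $h\geq2$. By (S1) and the valuative criterion, $C$ has stable reduction at the generic point of the special fiber $\fS_k$. By (S2), it extends to a stable curve $\fC\to\fS$. We assume that $\fC$ is not smooth over $\fS$, and prove 2.

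\medskip
{\it Step 1: the nodes.} Let $\Sigma\subset\fC$ be the non-smooth locus, defined by the first Fitting ideal $\mathcal I$ of $\Omega^1_{\fC/\fS}$. It is finite over $\fS$ and lies over $\fS_k$. At a point of $\Sigma$, the curve is \'etale locally
$$\Spec A[u,v]/(uv-a),\qquad \mathcal I=(u,v),$$
where $A$ is a strict local ring of $\fS$ and $a$ is a nonunit. A uniformizer $\varpi$ of $O_K$ is a prime element of the regular local ring $A$, and $a$ is invertible in $A[1/\varpi]$ because $C\to S$ is smooth. After rescaling $u$, we thus have $a=\varpi^e$ with $e\geq1$. So $\Sigma$ is \'etale locally $\Spec A/(\varpi^e)$. It follows that $e$ is locally constant on $\Sigma$ and that $\Sigma_k\to\fS_k$ is finite \'etale. In particular, every fiber over $\fS_k$ is singular.

Since $u,v$ is a regular sequence, we have canonical isomorphisms
$$\mathcal I^2/\mathcal I^3\cong\mathrm{Sym}^2(\mathcal I/\mathcal I^2)\cong\mathrm{Sym}^2(\Omega^1_{\fC/\fS}|_\Sigma).$$
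On each connected component of $\Sigma$, the element $\varpi^e\in\mathcal I^2$ therefore defines a global section $Q$ of the last sheaf. Locally $Q=du\cdot dv$.

\medskip
{\it Step 2: the moduli are constant on the special fiber.} Let $B$ be a smooth connected projective curve over $\bar k$, with a morphism to $\fS_{\bar k}$. After replacing $B$ by a finite \'etale cover, we may assume that the nodes of $\fC_B\to B$ and their branches are sections. Then $\fC_B$ is obtained from smooth stable pointed curves $D_\nu\to B$ by gluing the marked sections in pairs.

Let $\sigma,\sigma'$ be a glued pair. The pullback of $\Omega^1_{\fC/\fS}$ along the node is $\sigma^*\omega\oplus\sigma'^*\omega$, where $\omega$ denotes the relative canonical sheaves of the $D_\nu$. The section $Q$ pulls back to a nowhere vanishing section of the summand $\sigma^*\omega\otimes\sigma'^*\omega$ of the symmetric square. Since $\deg\sigma^*\omega=-\sigma^2$, we get
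\begin{equation}\label{balance}
\sigma^2+\sigma'^2=0.
\end{equation}

On the surface $D_\nu$, put $L_\nu=\omega(\sum\sigma)$, the sum being over the marked sections. These are disjoint, so $L_\nu\cdot\sigma=0$ for each of them by adjunction. The class $L_\nu$ has positive degree on the fibers, and $L_\nu^2\geq0$ by (S3). The Hodge index theorem gives $\sigma^2\leq0$, with strict inequality if $L_\nu^2>0$. By (\ref{balance}), all $\sigma^2$ vanish. Every $D_\nu$ has a marked section, so all $L_\nu^2$ vanish. By (S3), each pointed curve $D_\nu$ has constant moduli, and hence so does $\fC_B$.

Any two closed points of $\fS_{\bar k}$ are joined by a chain of curves. Thus the morphism $\mu:\fS\to\overline M_h$ to the coarse moduli scheme of stable curves maps $\fS_k$ to one point.

\medskip
{\it Step 3: conclusion.} Let $U$ be an affine neighborhood of this point. The complement of $\mu^{-1}(U)$ is proper over $O_K$ with empty special fiber, so it is empty. Hence the proper connected variety $S$ maps to an affine scheme, and $C$ is isotrivial. The pullback of $\fC$ along any point of $\fS(O_K)$ is a stable model of a fiber of $C$, and it is not smooth. This proves 2.
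\end{proof}

\section{Construction of the covers}\label{covers}

Let $X$ be a proper polycurve over $K$, and let $J_i\to X_{i-1}$ be the Jacobian of $f_i$. Define $a_i:X_i\to J_i$ by
$$a_i(x)=\mathcal O((2g_i-2)x)\otimes\omega_{f_i}^{-1}\quad(g_i\geq2),\qquad a_i(x)=\mathcal O(x-e_i)\quad(g_i=1),$$
where $e_i$ is the given section.

Fix a prime $l>2g+1$ other than $p$. For $m\in\{l,l^2\}$, let $T_{i,m}\to X_i$ be the pullback of $[m]:J_i\to J_i$ along $a_i$. It is a torsor under $J_i[m]$, so its monodromy is an affine representation
$$\rho_{i,m}:\Pi\to(\Z/m\Z)^{2g_i}\rtimes\mathrm{GL}_{2g_i}(\Z/m\Z)\subset\mathrm{GL}_{2g_i+1}(\Z/m\Z).$$
The linear part is the monodromy of $J_i[m]$, and $\rho_{i,l}$ is the reduction of $\rho_{i,l^2}$. We write $V_i$ for the $\Pi$-module defined by $J_i[l]$.

On a geometric fiber $F$, the map $a_i$ is, up to translation, an Abel--Jacobi map multiplied by an integer prime to $l$. Hence $T_{i,m}|_F$ is the maximal abelian \'etale cover of exponent $m$. As $\Delta\to\pi_1(X_{i,\Omega})$ is surjective, $\rho_{i,m}(\Delta)$ contains all translations.

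\begin{dfn}
$Y_l\to X_\Omega$ is the invariant cover defined by $\Delta\cap\bigcap_i\Ker\rho_{i,l}$.
\end{dfn}

\begin{lem}\label{Yl}
\begin{enumerate}
\item The Galois group of $Y_l$ has no element of order $l^2$. Under the assumptions of Theorem \ref{main1}, its order is prime to $p$ if $p>0$.
\item If $f_i$ is isotrivial with fiber $F$, there is a surjective morphism $Y_l\to F^{(l)}$.
\end{enumerate}
\end{lem}

\begin{proof}
An element $\gamma\in\mathrm{GL}_{2g_i+1}(\F_l)$ of $l$-power order is unipotent, so $\gamma^l-1=(\gamma-1)^l=0$. On $\Delta$, the linear part of $\rho_{i,l}$ is symplectic by the Weil pairing, and it is trivial for $i=1$. The order of $\mathrm{Sp}_{2h}(\F_l)$ is $l^{h^2}\prod_{j=1}^h(l^{2j}-1)$. It is prime to $p$ if $l$ has order $p-1>2h$ modulo $p$. This proves 1.

Let $W\to X_{i-1,\Omega}$ be the minimal Galois cover which splits $J_i[l]$. By Lemma \ref{level}, the pullback of $X_i$ to $W$ is $F\times W$, so that of $T_{i,l}$ is $F^{(l)}\times W$. The map $Y_l\to X_{i,\Omega}$ factors through this connected cover, which proves 2.
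\end{proof}

The module $V_i$ need not contribute to $H^1(Y_l,\Q_l)$, but it is visible in integral homology.

\begin{lem}\label{torsion}
Let $Y$ be an invariant cover which dominates $Y_l$ and whose Galois group has no element of order $l^2$. If $z\in\Pi$ acts trivially on $H_1(Y,\Z_l)$, then it acts trivially on every $V_i$.
\end{lem}

\begin{proof}
The group $P=\rho_{i,l^2}(\pi_1(Y))$ consists of matrices congruent to $1$ modulo $l$, so it is an abelian $l$-group. It is thus a quotient of $H_1(Y,\Z_l)$, and $\rho_{i,l^2}(z)$ centralizes it.

The Galois group of $Y$ is killed by $cl$ for some $c$ prime to $l$. If $\gamma\in\Delta$ maps to the translation by $v$, then $\gamma^{cl}$ lies in $\pi_1(Y)$ and maps to the translation by $clv$. Hence $P$ contains the translations by $lJ_i[l^2]=J_i[l]$. An affine map acts on translations by conjugation through its linear part, so $z$ acts trivially on $V_i$.
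\end{proof}

For arbitrary $p$, we first pass to a cover all of whose steps have a level structure. Fix $q\in\{3,5\}$ with $q\neq p$. We define covers $Z^{(n)}=X_\Omega,\ Z^{(n-1)},\dots,Z^{(1)}$ as follows. Given $Z=Z^{(i)}$ with $i\geq2$, consider these finite \'etale $Z_{i-1}$-schemes:
\begin{itemize}
\item the $q$-torsion of the Jacobian of $Z_i\to Z_{i-1}$;
\item if $g_i=1$, the preimage in $Z_i$ of the section $e_i$.
\end{itemize}
Let $W\to Z_{i-1}$ be the minimal Galois cover which splits them, and put $Z^{(i-1)}=Z\times_{Z_{i-1}}W$. This changes the steps of index $\geq i$ only by base change. Therefore $X'=Z^{(1)}$ is a proper polycurve over $\Omega$ in which the $q$-torsion of the Jacobian of every step is constant. For its steps of genus $1$ we choose sections above the $e_i$.

The degree of $X'\to X_\Omega$ is bounded in terms of $g_1,\dots,g_n$. Let $l$ be the smallest prime other than $p$ which exceeds both this degree and $2g+1$.

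\begin{dfn}
Let $\Phi$ be the kernel of $\pi_1(X')\to H_1(X',\F_l)$. We define $Y^+\to X_\Omega$ to be the cover with fundamental group $\Phi\cap\pi_1(Y_l)$.
\end{dfn}

\begin{lem}\label{Yplus}
\begin{enumerate}
\item $X'$ and $Y^+$ are invariant. The degree of $Y^+$ is bounded in terms of $g_1,\dots,g_n$, and its Galois group has no element of order $l^2$.
\item If a step of $X'$ is isotrivial with fiber $F$, there is a surjective morphism $Y^+\to F^{(l)}$.
\item If $X$ extends to a proper polycurve $\fX$ over $O_K$, then $X'$ and $Y^+$ come from finite \'etale covers of $\fX$.
\end{enumerate}
\end{lem}

\begin{proof}
1. If $Z=Z^{(i)}$ is invariant, then $\Pi/\pi_1(Z)$ acts compatibly on the schemes $Z_j$ and on the two finite \'etale schemes above. Hence $\Pi$ normalizes the kernel of their monodromy in $\pi_1(Z)$, and $Z^{(i-1)}$ is invariant. So $X'$ is invariant, and so is $Y^+$, since $\Phi$ is characteristic in $\pi_1(X')$.

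The dimension of $H_1(X',\F_l)$ is at most twice the sum of the genera of the steps of $X'$, which gives the bound. The group $\Delta/\Phi$ is an extension of a group of order prime to $l$ by a group of exponent $l$. The last assertion now follows from Lemma \ref{Yl}.

2. By Lemma \ref{level} the step is a product, which gives a surjection $X'\to F$. It maps $\Phi$ into $\pi_1(F^{(l)})$.

3. Suppose that $Z^{(i)}$ comes from a finite \'etale cover $\mathfrak Z\to\fX$. The two finite \'etale schemes then come from $\mathfrak Z_{i-1}$, and hence so does $W$. By induction, $X'$ comes from a cover $\fX'\to\fX$. The cover defined by $\Phi$ comes from $\fX'$ because $l\neq p$. Finally, the torsors $T_{i,l}$ are defined over $\fX$.
\end{proof}

\section{Proof of the main theorems}

We begin by passing from potentially good reduction to good reduction. Let $l>2g+1$ be a prime other than $p$.

\begin{lem}\label{twist}
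Suppose that \Ap{} holds potentially and that $S=X_{i-1}$ extends to a proper polycurve $\fS$ over $O_K$. Then Lemma \ref{split} applies to the $l$-adic Tate module of $J_i$, and the resulting representation $\chi_i$ of $I_K$ has finite image. If $\chi_i$ is trivial modulo $l$, then $X_i$ extends to a curve over $\fS$.
\end{lem}

\begin{proof}
Let $K'$ be a finite extension over which \Ap{} holds. By Lemma \ref{descent}, the model of $X_{i-1}$ over $O_{K'}$ is $\fS_{O_{K'}}$, so $J_i$ extends to an abelian scheme over $\fS_{O_{K'}}$. Hence $\Ker(\spe)$ acts trivially on the Tate module, and $\chi_i$ kills $I_{K'}$. If $\chi_i$ is trivial modulo $l$, then $J_i[l]$ extends to $\fS$. Now apply Theorem \ref{rigid}. Its second case is excluded because the fibers have potentially good reduction.
\end{proof}

\begin{prop}\label{untwist}
Suppose that \Ap{} holds potentially. Then \Ap{} holds in each of the following cases.
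\begin{enumerate}
\item (C) holds for a cover $Y$ as in Lemma \ref{torsion}.
\item $X$ is hyperbolic and $H^*(X_\Omega,\Q_l)$ is unramified.
\end{enumerate}
\end{prop}

\begin{proof}
By induction on $i$, we are in the situation of Lemma \ref{twist}, and we must show that $\chi_i$ is trivial modulo $l$. In case 1, $x_*(I_K)$ acts trivially on $V_i$ by Lemma \ref{torsion}. This action is $\chi_i$ modulo $l$, by Lemma \ref{split}.

In case 2, Lemma \ref{twist} gives a decomposition
$$R^1f_{i*}\overline{\Q}_l=\bigoplus_\theta \mathcal L_\theta\otimes\theta,$$
where $\theta$ runs over the irreducible representations of a finite quotient of $I_K$, and each $\mathcal L_\theta$ comes from a smooth sheaf on $\fS$. By smooth and proper base change, $I_K$ acts trivially on the cohomology of $S_\Omega$ with coefficients in $\mathcal L_\theta$, in $R^0f_{i*}\overline{\Q}_l$, or in $R^2f_{i*}\overline{\Q}_l$.

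Let $\theta$ be nontrivial. By the Leray spectral sequence, its multiplicity in $\sum_j(-1)^jH^j(X_{i,\Omega},\overline{\Q}_l)$ is minus the Euler characteristic of $\mathcal L_\theta$. The Grothendieck--Ogg--Shafarevich formula, applied step by step, shows that this Euler characteristic is
$$\operatorname{rank}(\mathcal L_\theta)\prod_{j<i}(2-2g_j).$$
On the other hand, $H^*(X_{i,\Omega},\Q_l)$ embeds in $H^*(X_\Omega,\Q_l)$, so the multiplicity is zero. Since all $g_j\geq2$, we get $\mathcal L_\theta=0$. Hence $\chi_i=1$.
\end{proof}

Note that (C) implies that $H^1(Y,\Q_l)$ is potentially unramified. Indeed, the subgroup $\pi_1(Y)\cdot x_*(I_K)$ of $\Pi$ defines a model of $Y$ over $K$, and the action in (C) is the Galois action for this model.

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{Yl}, $H_1(Y_l,\Z_l)$ is a $\Pi$-equivariant subquotient of $\Delta^{p'}$. So we have
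\begin{center}
\Ap{} $\Rightarrow$ (A) $\Rightarrow$ (B) $\Rightarrow$ (C).
\end{center}

We first prove 2. By these implications, if \Ap{} or (A) holds potentially, then $H^1(Y_l,\Q_l)$ is potentially unramified. By Lemmas \ref{Yl} and \ref{homology}, this in turn implies that the fibers of the isotrivial steps have potentially good reduction.

Assume the latter, and suppose inductively that $X_{i-1}$ extends to a polycurve $\fS$ after a finite extension of $K$. By Lemma \ref{Yl}, the geometric monodromy of $J_i[l]$ factors through the prime-to-$p$ quotient, so it kills $\Ker(\spe)$. By Lemma \ref{split}, $J_i[l]$ extends to $\fS$ after a further finite extension. By Theorem \ref{rigid}, $X_i$ extends. Thus \Ap{} holds potentially, which proves 2.

Now (C) or (D) implies that \Ap{} holds potentially. By Proposition \ref{untwist}, (C) implies \Ap, and so does (D) if $X$ is hyperbolic. Finally, \Ap{} implies (D), by 2 and smooth and proper base change.
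\end{proof}

\begin{rem}
The assumptions on $p$ and $l$ were used only through Lemma \ref{Yl}. So Theorem \ref{main1} holds for any $p$ and any prime $l>2g+1$ other than $p$ for which the degree of $Y_l$ is prime to $p$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume \Ap, with model $\fX$. By Lemma \ref{Yplus}, $Y^+$ comes from a Galois \'etale cover $\mathfrak Y\to\fX$. Then $H_1(Y^+,\Z_l)$ is the maximal abelian pro-$l$ quotient of $\pi_1(\mathfrak Y)$, on which $\Pi$ acts through $\pi_1(\fX)$. Hence (C) holds for every $x\in X(K)$, and (D) follows as before. Each cover $E'\to E$ in (E) is a fiber of $Y^+_i\to Y^+_{i-1}$ mapping to a fiber of $f_i$. By properness, it extends to an \'etale cover of smooth models over a finite extension of $K$. So (E) holds by Lemma \ref{isogeny}.

For the converse, by Proposition \ref{untwist} it suffices to prove the following.

\medskip
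\noindent{\bf Claim.} If $H^1(Y^+,\Q_l)$ is potentially unramified and (E) holds, then \Ap{} holds potentially.

\medskip
After a finite extension of $K$, we may assume that the polycurve $X'$, the cover $X'\to X$ and its automorphisms are defined over $K$, and that the $q$-torsion of the Jacobian of every step of $X'$ is constant. By Lemmas \ref{Yplus} and \ref{homology}, the fibers of the isotrivial steps of $X'$ have potentially good reduction. Applying Theorem \ref{rigid} step by step, we extend $X'$ to a proper polycurve $\fX'$ over $O_K$.

We show by induction that $X_i$ extends to a polycurve $\fX_i$ such that $X'_i\to X_i$ extends to a finite \'etale morphism $\fX'_i\to\fX_i$. This is trivial for $i=0$. Assume it for $i-1$, and put $C=X_i\times_{X_{i-1}}X'_{i-1}$. Then $C=X'_i/H$ for a finite group $H$ which acts freely on $X'_i$ over $X'_{i-1}$.

This action extends to a free action on $\fX'_i$. If $g_i\geq2$, this is Lemma \ref{free}. If $g_i=1$, then $\fX'_i=\fE'\times\fX'_{i-1}$ by Lemmas \ref{level} and \ref{descent}, and $X'_i\to C$ is an isogeny by our choice of sections. So $H$ is a finite subgroup of $\fE'(K)$, acting by translations. As $Y^+$ dominates $X'$, the isogeny $\fE'_K\to\fE'_K/H$ has the lifting property in (E). It extends to an \'etale isogeny, by Lemma \ref{isogeny} if $p>0$ and automatically if $p=0$. Thus $H$ acts freely on $\fE'$.

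It follows that $\fX'_i/H$ is a curve over $\fX'_{i-1}$ which extends $C$. Since $\fX'_{i-1}\to\fX_{i-1}$ is finite \'etale, it descends to a curve $\fX_i\to\fX_{i-1}$ by Lemma \ref{descent}. The composite $\fX'_i\to\fX'_i/H\to\fX_i$ is finite \'etale. This proves the claim.
\end{proof}

\section{Examples in small residue characteristic}

In this section we prove Theorem \ref{sharp}. Let $K=\Q_p^{\rm ur}(\zeta)$, where $\zeta$ is a primitive $p$-th root of unity. For $c\in K^\times$, define a curve $F_c$ with an automorphism $\sigma$ of order $p$ by
\begin{align*}
y^2&=c(x^p+1),&\sigma(x,y)&=(\zeta x,y)&&(p\text{ odd}),\\
y^2&=c(x^3+1),&\sigma(x,y)&=(x,-y)&&(p=2).
\end{align*}
Its genus is $\max(1,(p-1)/2)$. The point at infinity is rational and fixed by $\sigma$, and $F_c/\sigma\cong\mathbb P^1$.

We also fix an elliptic curve $\fE'$ over $O_K$ with ordinary reduction, and let $\psi:\fE'\to\fE=\fE'/\mu_p$ be the quotient by the connected part of its $p$-torsion. The generic fiber $E'\to E$ is an \'etale $\Z/p\Z$-cover, while the special fiber is purely inseparable. As a divisor, $\Ker\psi$ is a sum of sections $P_1+\dots+P_p$.

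\begin{proof}[Proof of Theorem \ref{sharp}.1]
Replacing $c=1$ by a uniformizer twists $H^1(F_{c,\Omega},\Q_l)$ by a nontrivial character of $I_K$. So we can choose $F=F_c$ with ramified $H^1$. Let $\fS$ be a curve of genus $g$ over $O_K$ with ordinary special fiber, and let $\fS'\to\fS$ be a connected \'etale $\Z/p\Z$-cover. Put
$$X=(S'\times F)/(\Z/p\Z)\to S,$$
where the action is diagonal. This is a polycurve with sections, and the genus of $F$ is at most $g$.

We claim that $\Delta^{p'}\to\pi_1(S_\Omega)^{p'}$ is an isomorphism. The section at infinity gives $\Delta=\pi_1(F_\Omega)\rtimes\pi_1(S_\Omega)$, where $\pi_1(S_\Omega)$ acts through $\langle\sigma\rangle$. Let $\alpha$ be a homomorphism from $\Delta$ to a finite group of order prime to $p$. A Sylow pro-$p$ subgroup of $\pi_1(S_\Omega)$ maps onto $\langle\sigma\rangle$ and is killed by $\alpha$. So $\alpha|_{\pi_1(F_\Omega)}$ is $\sigma$-invariant, and it extends to $\pi_1(F_\Omega)\rtimes\langle\sigma\rangle$. This is the Galois group of the universal \'etale cover of $F_\Omega$ over $\mathbb P^1$. It is topologically generated by inertia subgroups, which have order $1$ or $p$. Thus $\alpha$ kills $\pi_1(F_\Omega)$, and the claim follows.

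Since $S$ has good reduction, inertia acts trivially on $\Delta^{p'}$ at every closed point of $X$. The claim also shows that $H^1(X_\Omega,\Q_l)\to H^1(F_\Omega,\Q_l)$ is zero. So every morphism from $X$ to a curve of positive genus contracts the fibers of $X\to S$. Hence the tower is unique, and the maximal genus of $X$ in the sense of \cite{Nag1} is exactly $g$.

Suppose that $X$ has a proper smooth model $\fX$. Embed $\fS$ in its Jacobian. By the N\'eron property of abelian schemes, $X\to S$ extends to a morphism $\fX\to\fS$. Then $\fX\times_\fS\fS'$ is a proper smooth model of $S'\times F$. This contradicts the ramification of $H^1(F_\Omega,\Q_l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}.2]
Let $\fS\to\fE$ be the double cover branched along $\fE[2]$ which is defined by the square root $\mathcal O(2\cdot 0)$ of $\mathcal O(\fE[2])$. Then $\fS$ is a curve of genus $3$ over $O_K$. Let $\iota$ be the covering involution, and let $\varphi:\fS\to\fE$ be the composite of the double cover with $[2]$.

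Translations by $2$-torsion points preserve the branch divisor and the class of the square root. As the units of $O_K$ are squares, these translations lift to $\fS$. So $\varphi$ is Galois with a group $\Gamma$ of order $8$, and $\iota$ is the only nontrivial element of $\Gamma$ with fixed points. Define
$$d:\fS\times\fS\to\fE,\quad d(s,t)=\varphi(s)-\varphi(t),\qquad \mathfrak Y=(\fS\times\fS)\times_{\fE}\fE',$$
and let $X$ be the generic fiber of $\mathfrak Y$.

The fiber $X_s$ of the first projection $X\to S$ is the pullback of $E'\to E$ along the map $d(s,\cdot)$ of degree $8$. As $p$ is odd, it is a geometrically connected \'etale cover of $S$. So $X$ is a hyperbolic polycurve, with the section $s\mapsto(s,s,0)$.

Suppose that $X_s$ has good reduction over a finite extension of $K$. By Lemmas \ref{free} and \ref{descent}, the normalization of $\fS$ in $X_s$ is then \'etale over $\fS$. But over the locus where $\varphi$ is \'etale, the pullback of $\psi$ along $d(s,\cdot)$ is smooth over the valuation ring. So it equals this normalization there, and it is inseparable on the special fiber. This contradiction shows that \Ap{} does not hold potentially.

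We now construct a smooth model. The divisor $d^{-1}(0)$ is the sum of the graphs of the elements of $\Gamma$. Two of these graphs meet only if the elements differ by $\iota$, and then they meet transversally. Let $D$ be the disjoint union of the graphs of a set of representatives of $\Gamma/\langle\iota\rangle$. For $1\leq j\leq p-1$, let $\mathcal J_j$ be the ideal of $D\times(P_1+\dots+P_j)$ in $\mathfrak Y$. Let $\fX$ be the blowing up of $\mathfrak Y$ along $\mathcal J_1\cdots\mathcal J_{p-1}$. It is projective over $O_K$.

The morphism $d$ is smooth unless both $s$ and $t$ are fixed by $\iota$. So $\mathfrak Y$ is smooth over $O_K$ outside $16$ points of the special fiber. On the smooth locus the $\mathcal J_j$ are invertible, because they define the closures of divisors of $X$. Hence $\fX\to\mathfrak Y$ is an isomorphism there.

At one of the $16$ points, let $u,v$ be local equations of the two graphs through it, with $u$ defining $D$. Let $z$ be an \'etale coordinate on $\fE'$, and put $t_j=z-z(P_j)$. After multiplying $v$ by a unit, $(u,v,z)$ is an \'etale morphism from a neighborhood of the point in $\mathfrak Y$ to the hypersurface
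$$uv=t_1\cdots t_p$$
in $\mathbb A^3_{O_K}$, and $\mathcal J_j=(u,t_1\cdots t_j)$.

The blowing up of this hypersurface is the simultaneous resolution of the singularity $A_{p-1}$ \cite{Bri}. We recall the computation. Put $r_j=u/(t_1\cdots t_j)$, so that $r_0=u$, $r_p=1/v$ and $r_{j-1}=t_jr_j$. The blowing up is the closure of the graph of the rational map $(r_1,\dots,r_{p-1})$ to $(\mathbb P^1)^{p-1}$. If $r_j$ is regular at a point, then so is $r_{j-1}$. Hence the closure is covered by the open sets
$$U_j=\{r_i\neq\infty\text{ for }i<j,\quad r_i\neq0\text{ for }i\geq j\}\qquad(1\leq j\leq p).$$
We have $t_j=r_{j-1}\cdot r_j^{-1}$. Consequently $z$, the $r_i$ with $i<j$, and the $r_i^{-1}$ with $i\geq j$ are polynomials in $r_{j-1}$ and $r_j^{-1}$. So $U_j\cong\mathbb A^2_{O_K}$, and $\fX$ is a smooth projective model of $X$.

Finally, the special fiber of $\fX$ contains rational curves, such as the exceptional line $u=0$ in $U_1$. If $X$ extended to a proper hyperbolic polycurve for some tower, over some finite extension of $K$, then every proper smooth model would be isomorphic to that polycurve \cite[\S1]{NT}. This is impossible, since a polycurve contains no rational curves. Every tower of $X$ is hyperbolic, because the Euler characteristic of $X$ is nonzero.
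\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}.3]
The curve $F=F_1$ has potentially good reduction. For $p=2$ its $j$-invariant is $0$. For odd $p$, put $\lambda=\zeta-1$ and $x=-1+\lambda z$. Then $(x^p+1)/\lambda^p\equiv z^p-z$ modulo $\lambda$.

Put $X=(E'\times F)/(\Z/p\Z)\to E$. Since $\sigma$ acts nontrivially on $J_F[q]$, we have $X'=(E'\times F)_\Omega$. The torsors $T_{i,l}$ pull back to abelian covers of $X'$ of exponent $l$, so $Y^+=(E'_\Omega)^{(l)}\times(F_\Omega)^{(l)}$. This has potentially good reduction, and therefore (C) holds over a finite extension of $K$. If \Ap{} held over this extension, then $E'\to E$ would come from an \'etale cover of $\fE$ by Lemma \ref{Yplus}. This contradicts the choice of $\psi$.
\end{proof}

\section{Appendix: the outer action}

In this section we prove Corollary \ref{outer}. As explained in \cite{Nag2}, the difficulty with the outer action is that the groups involved are not known to be center-free. We show only that the center acts unipotently on sheaves of small rank. Fix a prime $l>2g+1$ which is a primitive root modulo $p$. Then the order of $\mathrm{GL}_m(\F_l)$ is prime to $p$ for $m<p-1$.

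\begin{lem}\label{center}
Let $S$ be a proper hyperbolic polycurve over $\Omega$ with genera $h_1,\dots,h_m$. Let $\mathcal L$ be a locally constant $\F_l$-sheaf on $S$ with
$$\operatorname{rank}(\mathcal L)\prod_{j=2}^m(2h_j-2)<p-1.$$
Then every central element $\delta$ of $\pi_1(S)^{p'}$ acts unipotently on $\mathcal L$.
\end{lem}

\begin{proof}
We use induction on $m$, noting that for $m=0$ the conclusion holds in any rank. We may assume that $\mathcal L$ is irreducible. Let $f:S\to S_{m-1}$ be the last step. The image of $\delta$ in $\pi_1(S_{m-1})^{p'}$ is central. If $f_*\mathcal L\neq0$, then $\mathcal L=f^*f_*\mathcal L$, and we conclude by induction.

Suppose that $f_*\mathcal L=0$. The fundamental group of a fiber has normal image in $\pi_1(S)$, so $\mathcal L$ is semisimple on the fibers. Hence $R^2f_*\mathcal L=0$ as well, and $\mathcal L'=R^1f_*\mathcal L$ has rank $(2h_m-2)\operatorname{rank}(\mathcal L)>0$. The monodromy group of $\mathcal L'$ has order prime to $p$, and $\delta$ acts unipotently on $\mathcal L'$ by induction.

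The Leray spectral sequence gives $\mathrm{Ext}^1(f^*\mathcal L',\mathcal L)\cong\mathrm{End}(\mathcal L')\neq0$. So there is a nonsplit extension
$$0\to\mathcal L\to\mathcal M\to f^*\mathcal L'\to0.$$
The monodromy group of $\mathcal M$ is an extension of a group of order prime to $p$ by an $l$-group. Hence $\delta-1$ is an endomorphism of the sheaf $\mathcal M$. It is nilpotent on the quotient, and it is zero or bijective on $\mathcal L$. If it were bijective on $\mathcal L$, its generalized kernel would split the extension. So $\delta$ acts trivially on $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{outer}]
Good reduction implies (B), and so the outer action is trivial. Conversely, suppose that the outer action is trivial. Then every $\tau\in I_K$ has a lift $z\in\Pi$ which acts trivially on $\Delta^{p'}$. As $r\geq2g_i$ for $i\geq2$, Theorem \ref{main1} applies, and $z$ acts trivially on $H_1(Y_l,\Z_l)$. Thus $\Pi$ acts on $H_1(Y_l,\Z_l)$ through the image of $\Delta$, which is finite. By Theorem \ref{main1}.2, \Ap{} holds potentially.

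By induction, we are in the situation of Lemma \ref{twist}. Let $(\delta,\tau)$ be the image of $z$ in $\pi_1(\fS)\times I_K$. Then $\delta$ is central in $\pi_1(\fS)^{p'}=\pi_1(S_\Omega)^{p'}$, so it acts unipotently on $V_i$ by Lemma \ref{center}. (This is trivial for $i=1$.) By Lemma \ref{torsion}, $z$ acts trivially on $V_i$. Therefore $\chi_i(\tau)$ is unipotent modulo $l$.

On the other hand, $\chi_i(\tau)\in\mathrm{GL}_{2g_i}(\Z_l)$ has finite order, and this order is prime to $l$ because $l-1>2g_i$. Hence $\chi_i(\tau)$ is trivial modulo $l$, and $X_i$ extends by Lemma \ref{twist}.
\end{proof}

\end{document}
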